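# The Gruenhage–Ma conjecture on Baire function spaces is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruenhage and Ma conjectured that the space $C_k(X)$ of continuous real functions with the compact-open topology is Baire if and only if $X$ has the Moving Off Property. We disprove this in ZFC, both for countable spaces and for $k$-spaces. We construct in ZFC two metrizable Baire spaces of the form $C_k(X)$ whose product is meager. We also prove the conjecture for all monotonically normal spaces.

## 1. Introduction

All spaces are Tychonoff. A basic problem about function spaces is to recognize from $X$ when they satisfy the Baire category theorem. For $C_p(X)$ it was solved by Pytkeev, Tkachuk and van Douwen (see [13, 15]). For the space $B_1(X)$ of Baire-one functions it was solved by Osipov [13]. In both cases the criterion is that every disjoint sequence of finite sets has a suitably separated subsequence. For $C_k(X)$, a criterion of the same kind was proposed in 1997.

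A family $\mathcal K$ of nonempty compact subsets of $X$ is *moving off* if every compact set is disjoint from some member of $\mathcal K$. An *open expansion* of a family $(L_i)$ is a family of open sets $U_i\supseteq L_i$. The space $X$ has the *Moving Off Property* (MOP) if every moving off family has an infinite subfamily with a discrete open expansion. If $C_k(X)$ is Baire, then $X$ has the MOP [9, Theorem 2.1].

**Conjecture** (Gruenhage–Ma [9]; see also [8, Question 4.7] and [1, Conjecture 1.1]). $C_k(X)$ is Baire if and only if $X$ has the MOP.

There is a companion question for the Choquet property. In the Banach–Mazur game, players E and N alternately choose decreasing nonempty open sets, E moving first, and N wins if the intersection is nonempty. A space is Baire exactly when E has no winning strategy [14]. It is *Choquet* if N has one. In round $n$ of Gruenhage's game $G(X)$ (see [8]), player K chooses a compact set $K_n$, and player L chooses a compact set $L_n$ disjoint from $K_n$. Player K wins if $(L_n)$ has a discrete open expansion. A winning strategy for K clearly implies the MOP. The question is whether it makes $C_k(X)$ Choquet.

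### Previous results

The conjecture has been proved for the following classes:

- $q$-spaces, which include locally compact and first countable spaces (Gruenhage and Ma [9]);
- subspaces of linearly ordered spaces (Granado and Gruenhage [6]);
- closed images of first countable paracompact spaces, including Lašnev spaces (Hughes [10]);
- stratifiable scattered spaces of finite height (Banakh and Wang [1]).

Ma [11] gave a consistent example of two Baire spaces $C_k(X)$ with a non-Baire product; see also [17]. A recent claim about $k$-spaces is discussed below.

### New results

All results are in ZFC. A space is *hemicompact* if it has a sequence of compact sets such that every compact set lies in one of them. In that case $C_k(X)$ is metrizable.

**Theorem A.** *There is a countable hemicompact space $X$ such that K has a winning strategy in $G(X)$, so that $X$ has the MOP, but $C_k(X)$ is meager.*

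*Moreover, there is a space $X'$ on the same set such that $C_k(X')$ is completely metrizable, while $X$ and $X'$ have the same compact subspaces and the same families of compact sets with discrete open expansions.*

This refutes the conjecture and its Choquet version. It also shows that no criterion referring only to compact subspaces, and to which families of them have discrete open expansions, can characterize the Baire property of $C_k(X)$.

**Theorem B.** *There is a zero-dimensional $k$-space $X$ with the MOP such that $C_k(X)$ is meager.*

**Theorem C.** *There are hemicompact spaces $X_1,X_2$ such that $C_k(X_1)$ and $C_k(X_2)$ are Baire, but $C_k(X_1)\times C_k(X_2)$ is meager.*

By contrast, any product of Baire spaces of the form $B_1(X)$ is Baire [13].

**Theorem D.** *For a monotonically normal space $X$, the following are equivalent:*

1. *$C_k(X)$ is Baire;*
2. *$X$ has the MOP;*
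3. *every moving off family of finite sets has an infinite locally finite subfamily.*

*Moreover, for such $X$ the space $C_k(X)$ is Choquet if and only if K has a winning strategy in $G(X)$.*

Monotonically normal spaces include all subspaces of linearly ordered spaces and all stratifiable spaces, hence all Lašnev spaces [7, §5]. So Theorem D unifies these cases and removes the scatteredness and height assumptions from the Banakh–Wang theorem. We do not give a replacement criterion for arbitrary Tychonoff spaces.

**A consequence of Theorem B.** A space is *$\kappa$-Fréchet–Urysohn* if every point in the closure of an open set is the limit of a sequence from that set. A family is *compact-finite* if every compact set meets only finitely many of its members. Sakai [16] proved that $C_k(X)$ is $\kappa$-Fréchet–Urysohn exactly when every moving off family has a countably infinite subfamily with a compact-finite open expansion. The MOP implies this condition, and $C_k(X)$ is complete when $X$ is a $k$-space. Thus Theorem B gives a *complete $\kappa$-Fréchet–Urysohn locally convex space that is not Baire*.

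This contradicts the assertion in [4] that every locally complete $\kappa$-Fréchet–Urysohn locally convex space is Baire, and its application there to $C_k(X)$ for $k_{\mathbb R}$-spaces. The proof of the main theorem in the arXiv version of [4] passes from $\{y_n\}\subseteq mB+M$, with $M$ finite, to $\{y_n\}\subseteq tB$. That step is valid for convex $B$, but the set $B$ in that proof is only closed, balanced and absorbing.

## 2. Preliminaries

We use freely that a continuous real function on a compact subset of a Tychonoff space extends to the whole space.

**Lemma 1.** *In a zero-dimensional space, a disjoint sequence $(L_n)$ of compact sets with a locally finite open expansion $(U_n)$ has a discrete open expansion.*

*Proof.* The set $\bigcup_{m\ne n}L_m$ is closed. Choose clopen $V_n$ with $L_n\subseteq V_n\subseteq U_n\setminus\bigcup_{m\ne n}L_m$. The sets $V_n\setminus\bigcup_{m<n}V_m$ form a disjoint, locally finite, clopen expansion, which is therefore discrete. ∎

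All three constructions start from the same space. Let $\kappa$ be $\omega$ or $\omega_1$, and let $A=\kappa\cup\{*\}$ be the one-point compactification of the discrete set $\kappa$. Let $Y=Y(\kappa)$ be the set of finite partial functions from $\omega$ to $\kappa$, regarded as subsets of $\omega\times\kappa$. Put
$$Y_n=\{x\in Y:\operatorname{dom}x\subseteq\{0,\dots,n-1\}\}.$$
Reading $*$ as "undefined" identifies $Y_n$ with the compact space $A^n$. Declare a subset of $Y$ open if its trace on each $Y_n$ is open. Each $Y_n$ is then a closed subspace of $Y$. We need four facts.

**(Y1)** Every compact subset of $Y$ lies in some $Y_n$. Indeed, a set with finite trace on each $Y_n$ is closed and discrete.

**(Y2)** The sets $\{x:(j,\xi)\in x\}$ are clopen. So is any union of clopen sets of which only finitely many meet each $Y_n$. In particular, for $t:\omega\to\kappa$ and $r\in\omega$, the set
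$$N(t,r)=\{x\in Y:(j,t(j))\notin x\text{ for all }j\ge r\}$$
is a clopen neighborhood of $Y_r$.

**(Y3)** $Y$ is zero-dimensional. Indeed, let $V$ be open and let $B_n\subseteq V$ be a clopen subset of $Y_n$. By compactness there is a clopen subset $B_{n+1}\subseteq V$ of $Y_{n+1}$ with $B_{n+1}\cap Y_n=B_n$. Iterating and taking the union gives a clopen subset of $V$ containing $B_n$.

**(Y4)** Let $L\subseteq Y\setminus Y_r$ be compact. By (Y1) and compactness, there are $m>r$ and a finite set $F\subseteq[r,m)\times\kappa$ such that $L\subseteq Y_m$ and every $x\in L$ meets $F$. For every $t:\omega\to\kappa$, the set
$$U(F,m,t)=\{x\in N(t,m):x\cap F\ne\emptyset\}$$
is then a clopen neighborhood of $L$ disjoint from $Y_r$.

For $x\in Y_j$ write $x^\frown(j,\xi)=x\cup\{(j,\xi)\}$. For $f$ continuous on $Y$, put
$$o_j(f)=\max_{x\in Y_{j+1}}|f(x)-f(x{\restriction}j)|.$$
Passing from $x$ to $x^\frown(j,\xi)$ changes $f$ by at most $o_j(f)$, whatever $\xi$ is. Call $f$ *flat* if $\liminf_j o_j(f)=0$.

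**Lemma 2.** *Suppose $Y$ is a subspace of $X$, and for every compact $K\subseteq X$ the set $K\cap Y$ lies in some $Y_n$. Suppose there are distinct $a,b\in X$ such that $f(a)=f(b)$ for every flat $f\in C(X)$. Then $C_k(X)$ is meager.*

*Proof.* The sets
$$G_r=\{f:o_j(f)<2^{-r}\text{ for some }j\ge r\}$$
are open. To see that they are dense, take $f\in C(X)$ and a compact set $K$. Choose $j\ge r$ with $K\cap Y\subseteq Y_j$. Define $g=f$ on $K$ and $g(x)=f(x{\restriction}j)$ on $Y_{j+1}$. The definitions agree on the intersection, so $g$ extends continuously to $X$, and $o_j(g)=0$.

Every member of $\bigcap_rG_r$ is flat, so this intersection misses the dense open set $\{f:f(a)\ne f(b)\}$. ∎

## 3. A countable counterexample: proof of Theorem A

Take $\kappa=\omega$, so that $Y$ is countable. Call a clopen set $W\subseteq Y$ *thin* if there is $t:\omega\to\omega$ such that, for each $x\in Y$ and all sufficiently large $j$:

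- **(a)** $x^\frown(j,t(j))\notin W$;
- **(b)** if $x\notin W$, then $x^\frown(j,\xi)\notin W$ for every $\xi>t(j)$.

Each set $N(t,r)$ is thin, with witness $t$.

Let $X=Y\cup\{\infty\}$. A set $V\subseteq X$ is open if $V\cap Y$ is open in $Y$ and, when $\infty\in V$, the set $Y\setminus V$ is covered by finitely many thin sets. Thin sets are clopen in $X$ and cover $Y$. With (Y3), this shows that $X$ is Hausdorff and zero-dimensional.

**Lemma 3.** *If $L_n\subseteq Y\setminus Y_{r_n}$ are compact and $r_n\to\infty$, then $(L_n)$ has a locally finite open expansion in $X$.*

*Proof.* Take $m_n$ and $F_n\subseteq[r_n,m_n)\times\omega$ from (Y4). Since $r_n\to\infty$, the set $F=\bigcup_nF_n$ has finite vertical sections. Choose $t$ with $t(j)>\xi$ whenever $(j,\xi)\in F$. Put $U_n=U(F_n,m_n,t)$ and $W=\bigcup_nU_n$. By (Y2), every union of sets $U_n$ is clopen in $Y$. The family $(U_n)$ is also point-finite, so it is locally finite in $Y$.

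For local finiteness at $\infty$, it suffices to show that $W$ is thin. Fix $x\in Y$. It meets only finitely many $F_n$. Let $j$ exceed the corresponding numbers $m_n$ and all elements of $\operatorname{dom}x$. Suppose $\xi\ge t(j)$ and $x^\frown(j,\xi)\in U_n$. Since $(j,\xi)\notin F$, the set $x$ meets $F_n$, and so $j\ge m_n$. By the definition of $U_n$, we get $\xi\ne t(j)$ and $x\in U_n$. This proves (a) and (b). ∎

By Lemma 3, no compact subset of $X$ contains points $y_n\in Y\setminus Y_n$ for all $n$. Hence every compact set lies in some $Y_n\cup\{\infty\}$, and $X$ is hemicompact.

Lemma 3 applies to any compact-finite sequence of compact sets after finitely many terms are omitted. By Lemma 1 we obtain:

$(\dagger)$ *A sequence of compact subsets of $X$ has a discrete open expansion if and only if it is disjoint and compact-finite.*

So K wins $G(X)$ by playing $K_n=Y_n\cup\{\infty\}\cup\bigcup_{m<n}L_m$.

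**Lemma 4.** *Every flat $f\in C(X)$ is constant.*

*Proof.* Suppose $|f(v)-f(\infty)|=2\varepsilon>0$ for some $v\in Y$. By continuity at $\infty$, there are thin sets $W_1,\dots,W_k$, with witnesses $t_1,\dots,t_k$, such that $|f-f(\infty)|<\varepsilon$ outside their union.

Choose an infinite $B\subseteq\omega$ with $\sum_{j\in B}o_j(f)<\varepsilon$. After shrinking $B$ and renumbering, we may assume that
$$t_1(j)\le t_2(j)\le\dots\le t_k(j)\qquad(j\in B).$$
Put $x_0=v$ and
$$x_i=x_{i-1}{}^\frown(j_i,t_i(j_i))\qquad(1\le i\le k),$$
where $j_i\in B$ is so large that (a) and (b) hold at $x_{i-1}$ for all $k$ thin sets.

By induction, $x_i\notin W_1\cup\dots\cup W_i$. Indeed, $x_i\notin W_i$ by (a). For $l<i$ we have $x_{i-1}\notin W_l$ and $t_i(j_i)\ge t_l(j_i)$, so $x_i\notin W_l$ by (a) or (b).

Therefore $|f(x_k)-f(\infty)|<\varepsilon$. But also $|f(x_k)-f(v)|\le\sum_io_{j_i}(f)<\varepsilon$, a contradiction. ∎

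By Lemmas 2 and 4, $C_k(X)$ is meager.

Finally, let $X'$ be the topological sum $Y\oplus\{\infty\}$. It is a hemicompact $k$-space, so $C_k(X')$ is completely metrizable. It has the same compact subspaces as $X$ and a finer topology, so $(\dagger)$ holds for $X'$ too. This proves Theorem A. ∎

## 4. A $k$-space counterexample: proof of Theorem B

We replace the point $\infty$ by convergent sequences. These are attached to $Y$ through compact ordinal rectangles, as in the Tychonoff plank.

### The space

Take $\kappa=\omega_1$. The bounding number $\mathfrak b$ is regular and uncountable. There is a sequence $(h_\beta)_{\beta<\mathfrak b}$ of strictly increasing functions $\omega\to\omega$ that is increasing and unbounded under eventual domination [2]. For every ordinal $\gamma<\mathfrak b$ of cofinality $\omega$, fix a strictly increasing sequence $(\gamma_k)$ with supremum $\gamma$. For every infinite $\alpha<\omega_1$, fix an enumeration of $\alpha$ in type $\omega$.

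Let $D$ be the set of triples $d=(B,\alpha,\beta)$, where $B\subseteq\omega$ is infinite and $\alpha<\omega_1$, $\beta<\mathfrak b$ have cofinality $\omega$. Put $v_0=\emptyset$ and $v_1=\{(0,0)\}$. For $d\in D$ and $k\in\omega$ choose a point
$$y^d_k=v_{k\bmod2}\cup\{(j_1,\xi_1),\dots,(j_k,\xi_k)\}\in Y,\tag{1}$$
where $\xi_1<\dots<\xi_k$ are the first $k$ elements in the enumeration of $\alpha$, arranged increasingly, and
$$j_i\in B,\qquad j_1>k,\qquad j_{i+1}>h_\beta(j_i).$$

Let $Q=[0,\omega_1]\times[0,\mathfrak b]$, and call $(\omega_1,\mathfrak b)$ its *corner*. For each
$$s=(B,y,\xi,\eta)\in[\omega]^\omega\times Y\times\omega_1\times\mathfrak b$$
attach a copy $Q_s$ of $Q$ to $Y$ by identifying its corner with $y$. Write $Q_s^\circ=Q_s\setminus Y$.

For $d=(B,\alpha,\beta)$ put $s(d,k)=(B,y^d_k,\alpha_k,\beta_k)$. Let $z^d_k$ be the isolated point $(\alpha+1,\beta+1)$ of $Q_{s(d,k)}$. Add a new point $p_d$, and regard
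$$R_d=\{z^d_k:k\in\omega\}\cup\{p_d\}$$
as a convergent sequence with limit $p_d$. The point $z^d_k$ determines $d$, so the sets $R_d$ are pairwise disjoint. Each $R_d$ meets each $Q_s$ in at most one point, and that point is isolated in both.

Call the compact spaces $Y_n$, $Q_s$, $R_d$ *pieces*. Let $X$ be their union, a set being closed if its trace on every piece is closed. Closed subsets of $Y$ and of the pieces are closed in $X$, so these spaces keep their topologies. The sets $Q_s^\circ$ are open and the sets $R_d$ are clopen.

*$X$ is zero-dimensional.* This is clear at points outside $Y$. Let $y\in Y_r$, and let $V$ be an open neighborhood of $y$ in $X$. Choose a clopen subset $U$ of $Y$ with $y\in U\subseteq V\cap N(0,r)$, where $0$ is the zero function. By (1), for each $d$ we have $y^d_k\in U$ for only finitely many $k$. In each $Q_s$ whose corner is in $U$, choose a clopen neighborhood of the corner contained in $V$. The union of $U$ and these neighborhoods meets each $R_d$ in a finite set of isolated points, so it is clopen in $X$.

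Thus $X$ is Tychonoff. It is a $k$-space by the definition of its topology.

*Every compact $C\subseteq X$ lies in a finite union of pieces.* A set with finite trace on every piece is closed and discrete. So $C$ contains only finitely many points $p_d$. After removing the corresponding clopen sets $R_d$, we may assume that $C$ meets each $R_d$ in a finite set. Choose one point from each nonempty $C\cap Q^\circ_s$. The resulting set is closed and discrete, hence finite. Now apply (Y1) to $C\cap Y$.

### The function space is meager

By Lemma 2, it suffices to show that $f(v_0)=f(v_1)$ for every flat $f\in C(X)$. Fix an infinite $B$ with $\sum_{j\in B}o_j(f)<\infty$.

Both $\omega_1$ and $\mathfrak b$ have uncountable cofinality. So for each $s=(B,y,\xi,\eta)$ there are $a_s<\omega_1$ and $b_s<\mathfrak b$ such that $f$ equals $f(y)$ on the rectangle $(a_s,\omega_1]\times(b_s,\mathfrak b]$ in $Q_s$. We claim that some $d=(B,\alpha,\beta)\in D$ satisfies
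$$a_{s(d,k)}<\alpha\quad\text{and}\quad b_{s(d,k)}<\beta\qquad\text{for all }k.\tag{2}$$
In each of the following cases the ordinals are obtained by closing off in $\omega$ steps.

- If $\mathfrak b=\omega_1$, take a countable limit ordinal $\alpha=\beta$ such that $a_s,b_s<\alpha$ whenever $y\subseteq\omega\times\alpha$ and $\xi,\eta<\alpha$.
- If $\mathfrak b>\omega_1$, use $|Y|=\omega_1$ and the regularity of $\mathfrak b$ to find $\beta$ of cofinality $\omega$ such that $b_s<\beta$ whenever $\eta<\beta$. Then take a countable limit ordinal $\alpha$ such that $a_s<\alpha$ whenever $y\subseteq\omega\times\alpha$, $\xi<\alpha$ and $\eta\in\{\beta_k:k\in\omega\}$.

By (2), $f(y^d_k)=f(z^d_k)\to f(p_d)$. By (1),
$$|f(y^d_k)-f(v_{k\bmod2})|\le\sum_{j\in B,\ j>k}o_j(f)\longrightarrow0.$$
Hence $f(v_0)=f(p_d)=f(v_1)$.

### The space has the MOP

Call a compact set $L$ *good* if $L\setminus Y$ is open in $X$. A compact set disjoint from a compact set $K$ is contained in a good compact set disjoint from $K$: intersect a finite union of pieces containing it with a clopen neighborhood of it that misses $K$. It is therefore enough to treat a moving off family $\mathcal K$ of good sets.

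**Step 1: $\mathcal K$ contains a compact-finite sequence.** We first observe the following.

$(*)$ *If $\mathcal M$ is moving off and $E\subseteq D$ is countable, there is a sequence $(L_n)$ in $\mathcal M$ such that each $Y_m$, each $Q_s$, and each $R_d$ with $d\in E$ meets only finitely many terms.*

Indeed, a compact set meets only countably many sets $Q^\circ_s$. Fixing enumerations as we go, choose $L_n$ disjoint from $Y_n$, from the first $n$ sets $R_d$ with $d\in E$, and, for each $m<n$, from the first $n$ pieces $Q_s$ with $Q^\circ_s\cap L_m\ne\emptyset$.

For a countable $\mathcal L\subseteq\mathcal K$, put
$$E(\mathcal L)=\Big\{d\in D:R_d\cap\bigcup\mathcal L\text{ is infinite}\Big\}.$$
This set is countable. To see this, let $\Sigma$ be the countable set of those $s$ for which $Q^\circ_s$ meets $\bigcup\mathcal L$. If $d=(B,\alpha,\beta)\in E(\mathcal L)$, then $s(d,k)\in\Sigma$ for infinitely many $k$. So $B$ is a first coordinate of a member of $\Sigma$, and $\alpha,\beta$ lie in the closures of the sets of third and fourth coordinates. A countable set of ordinals has countable closure.

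If $d\notin E(\mathcal L)$, goodness gives $p_d\notin\bigcup\mathcal L$, so $R_d\cap\bigcup\mathcal L$ is covered by finitely many pieces $Q_s$. Consequently:

$(**)$ *If each $Q_s$ meets only finitely many terms of a sequence in $\mathcal L$, then so does each $R_d$ with $d\notin E(\mathcal L)$.*

For $i=0,1,\dots$, apply $(*)$ to $\mathcal K$ and $E=\bigcup_{l<i}E(\mathcal L_l)$ to obtain a sequence $\mathcal L_i$. By $(**)$, for each $d$ there is at most one $i$ such that $R_d$ meets infinitely many terms of $\mathcal L_i$. So for any finite union of pieces, some $\mathcal L_i$ has a term disjoint from it. The countable family $\mathcal L$ of all terms of all the $\mathcal L_i$ is therefore moving off.

Now apply $(*)$ to $\mathcal L$ and $E(\mathcal L)$. By $(**)$, the resulting sequence $(L_n)$ is compact-finite. Passing to a subsequence, assume that it is disjoint and that $L_n\cap Y_n=\emptyset$.

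**Step 2: a subsequence has a discrete open expansion.** Apply (Y4) to $L_n\cap Y$ to get $m_n$ and $F_n\subseteq[n,m_n)\times\omega_1$. Choose $\delta<\omega_1$ with $\bigcup_nF_n\subseteq\omega\times\delta$. Put $U_n=U(F_n,m_n,t)$, where $t$ is constantly $\delta$. By unboundedness, there is $\theta<\mathfrak b$ for which
$$J=\{n\ge1:h_\theta(n)\ge m_n\}$$
is infinite. Let $\widetilde U_n$ be the union of $U_n$ and the rectangles $(\delta+1,\omega_1]\times(\theta+1,\mathfrak b]$ in all the $Q_s$ whose corner lies in $U_n$.

We claim that for each $d=(B,\alpha,\beta)$, only finitely many pairs $(k,n)\in\omega\times J$ satisfy $z^d_k\in\widetilde U_n$. Such a pair requires $\alpha>\delta$, $\beta>\theta$ and $y^d_k\in U_n$. Since $(U_n)$ is point-finite, it suffices to bound $k$.

For all large $k$, the ordinal $\delta$ is one of the $\xi_l$ in (1), and $h_\beta(j)\ge h_\theta(j)$ for all $j>k$. Suppose $y^d_k\in U_n$ for such a $k$ and some $n\in J$. As $(0,0)\notin F_n$, some $(j_i,\xi_i)$ belongs to $F_n$. Then $j_i\ge n$ and $\xi_i<\delta$. So $\delta=\xi_l$ for some $l>i$, and
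$$j_l>h_\beta(j_i)\ge h_\theta(j_i)\ge h_\theta(n)\ge m_n.$$
Since $(j_l,\delta)\in y^d_k$, this contradicts $y^d_k\in U_n$. The claim follows.

Thus the sets $\widetilde U_n$, $n\in J$, are clopen in $X$, and each piece meets only finitely many of them. The same holds for the sets
$$O_n=L_n\cup\widetilde U_n=(L_n\setminus Y)\cup\widetilde U_n\qquad(n\in J).$$
The family $(O_n)_{n\in J}$ is therefore point-finite, and every subfamily has closed union. So it is locally finite. Lemma 1 completes the proof of Theorem B. ∎

## 5. Products: proof of Theorem C

The use of disjoint stationary sets to obtain non-Baire products goes back to Fleissner and Kunen [3]; for linear spaces see van Mill and Pol [12].

Take $\kappa=\omega_1$. The space $C_k(Y)$ is completely metrizable, with seminorms $\|f\|_n=\max_{Y_n}|f|$. For $\delta<\omega_1$, the map $\rho_\delta(x)=x\cap(\omega\times\delta)$ is a continuous retraction of $Y$ that sends each $Y_n$ into itself. Put
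$$\mathcal F_\delta=\{f\in C(Y):f=f\circ\rho_\delta\}.$$

By the Stone–Weierstrass theorem, the functions depending only on $x\cap P$, for some finite $P\subseteq\omega\times\omega_1$, are dense in $C_k(Y)$. Composing with $\rho_\delta$ shows that those with $P\subseteq\omega\times\delta$ are dense in $\mathcal F_\delta$. So the $\mathcal F_\delta$ form an increasing family of closed separable subspaces with union $C(Y)$. For limit $\delta$, the set $\bigcup_{\gamma<\delta}\mathcal F_\gamma$ is dense in $\mathcal F_\delta$.

Fix a free ultrafilter $\mathcal U$ on $\omega$. For each countable limit ordinal $\delta$, fix a strictly increasing sequence $(\delta_j)$ with supremum $\delta$, and put
$$\nu^\delta_j(f)=\max_{x\in Y_j}|f(x^\frown(j,\delta_j))|,\qquad\mathcal E_\delta=\Big\{f\in\mathcal F_\delta:\lim_{j\to\mathcal U}\nu^\delta_j(f)=0\Big\}.$$
Each $\mathcal E_\delta$ is a vector lattice. Multiplying by the indicator function of $N((\delta_j)_j,n)$ shows:

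$(\ddagger)$ *For $f\in\mathcal F_\delta$ and $n\in\omega$, there is $g\in\mathcal E_\delta$ with $g=f$ on $Y_n$ and $\nu^\delta_j(g)=0$ for all $j\ge n$.*

Let $S$ be a stationary set of countable limit ordinals. Extend each $f\in\bigcup_{\delta\in S}\mathcal E_\delta$ by $f(\infty)=0$. Let $X_S$ be $Y\cup\{\infty\}$ with the weakest topology making these functions continuous. By $(\ddagger)$ they separate points, so $X_S$ is Tychonoff. The inclusion $Y\to X_S$ is continuous, hence an embedding on each $Y_n$.

**Lemma 5.** *Every compact subset of $X_S$ lies in some $Y_n\cup\{\infty\}$.*

*Proof.* Otherwise some compact set contains points $y_k\in Y$ with $n_k=\max\operatorname{dom}y_k$ strictly increasing. Passing to a subsequence, assume that $M=\{n_k:k\in\omega\}\notin\mathcal U$. Choose $\delta\in S$ with all $y_k\subseteq\omega\times\delta$. The set
$$V_k=\{x\supseteq y_k:(j,\delta_j)\notin x\text{ whenever }j>n_k\text{ and }j\notin M\}$$
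is clopen in $Y$ and misses $Y_{n_k}$. So $f=\sum_kk\,1_{V_k}$ belongs to $\mathcal F_\delta$. Also $\nu^\delta_j(f)=0$ for $j\notin M$, so $f\in\mathcal E_\delta$. But $f(y_k)\ge k$, contradicting compactness. ∎

Thus $X_S$ is hemicompact, and $C_k(X_S)\cong\mathbb R\times C_S$, where
$$C_S=\{f{\restriction}Y:f\in C(X_S),\ f(\infty)=0\}\subseteq C_k(Y).$$
By $(\ddagger)$, $C_S$ is dense in $C_k(Y)$.

**Lemma 6.** *$C_S$ is Baire.*

*Proof.* A nonmeager topological vector space is Baire. So it suffices to show that $C_S$ meets $\bigcap_iG_i$ for every decreasing sequence of dense open sets $G_i\subseteq C_k(Y)$.

By separability and metrizability, for each $\gamma<\omega_1$ there is $\gamma'<\omega_1$ with $\mathcal F_\gamma\subseteq\overline{G_i\cap\mathcal F_{\gamma'}}$ for all $i$. Choose $\delta\in S$ closed under $\gamma\mapsto\gamma'$. Then each $G_i\cap\mathcal F_\delta$ is dense in $\mathcal F_\delta$.

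We construct $u_i\in\mathcal F_\delta$, integers $n_0<n_1<\cdots$, and $0<\varepsilon_i\le2^{-i}$ such that the sets $\mathcal B_i=\{f\in\mathcal F_\delta:\|f-u_i\|_{n_i}\le\varepsilon_i\}$ satisfy
$$\mathcal B_{i+2}\subseteq G_i\cap\{f\in\mathcal F_\delta:\|f-u_i\|_{n_i}<\varepsilon_i,\ \ \nu^\delta_j(f)<2^{-i}\text{ for }n_i\le j<n_{i+1}\}.$$
Choose $\mathcal B_0,\mathcal B_1$ arbitrarily. At each later step, the set in braces is open in $\mathcal F_\delta$ and is nonempty by $(\ddagger)$. So it meets $G_i$, and the construction continues.

By completeness there are $f\in\bigcap_i\mathcal B_{2i}$ and $g\in\bigcap_i\mathcal B_{2i+1}$. Both lie in $\bigcap_iG_i$, and $\min\{\nu^\delta_j(f),\nu^\delta_j(g)\}\to0$. Since $\mathcal U$ is an ultrafilter, one of $f,g$ belongs to $\mathcal E_\delta\subseteq C_S$. ∎

The product of a Baire space with $\mathbb R$ is Baire, so $C_k(X_S)$ is Baire. Since disjoint stationary sets exist, Theorem C follows from the next lemma.

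**Lemma 7.** *If $S_1\cap S_2=\emptyset$, then $C_{S_1}\times C_{S_2}$ is meager in itself.*

*Proof.* Let $O_n$ be the set of pairs $(f_1,f_2)\in C_k(Y)^2$ for which there are $j\ge n$ and $\xi<\omega_1$ such that, for $l=1,2$,
$$\|f_l-f_l\circ\rho_\xi\|_n<2^{-n}\quad\text{and}\quad\min_{x\in Y_j}f_l(x^\frown(j,\xi))>1.$$
This set is open. It is also dense. Given a pair and any $j\ge n$, choose $\xi$ with $f_1,f_2\in\mathcal F_\xi$, and redefine both functions to be $2$ on the clopen set $\{x:(j,\xi)\in x\}$. This does not change them on $Y_j$, and the new pair is in $O_n$.

Since $C_{S_1}\times C_{S_2}$ is dense, it suffices to show that it misses $\bigcap_nO_n$. Suppose $(f_1,f_2)$ lies in both sets, with witnesses $(j_n,\xi_n)$. Pass to a subsequence along which $\xi_n$ is nondecreasing, and let $\delta$ be its supremum. Then $f_l=\lim_nf_l\circ\rho_{\xi_n}\in\mathcal F_\delta$. We show that $\delta\in S_1$. By symmetry $\delta\in S_2$, a contradiction.

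Suppose $\delta\notin S_1$. By continuity at $\infty$, and because each $\mathcal E_\gamma$ is a vector lattice, there are a finite $P\subseteq S_1$ and functions $g_\gamma\in\mathcal E_\gamma$ such that
$$|g_\gamma(x)|<1\text{ for all }\gamma\in P\quad\Longrightarrow\quad f_1(x)<1.\tag{3}$$
Start with $x=\emptyset$ and treat the ordinals of $P\cup\{\delta\}$ in increasing order.

- At $\gamma\in P$, append a pair $(j,\gamma_j)$ with $\nu^\gamma_j(g_\gamma)<1$. This makes $|g_\gamma(x)|<1$.
- At $\delta$, append a pair $(j_n,\xi_n)$. This makes $f_1(x)>1$.

At each step we can take the first coordinate beyond the current domain, and the second coordinate at least as large as every ordinal already treated. Since $g_\gamma\in\mathcal F_\gamma$ and $f_1\in\mathcal F_\delta$, later steps preserve the inequalities already obtained. The final $x$ contradicts (3). ∎

## 6. Monotonically normal spaces: proof of Theorem D

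We use the standard pointwise description of monotone normality [7, §5]. To each point $x$ and open set $V\ni x$ is assigned an open set $H(x,V)$, with $x\in H(x,V)\subseteq V$, such that
$$H(x,V)\cap H(y,W)\ne\emptyset\quad\Longrightarrow\quad x\in W\ \text{ or }\ y\in V.\tag{M}$$
Such spaces are normal. Replacing $H(x,V)$ by the union of the $H(x,V')$ over open $V'$ with $x\in V'\subseteq V$, we may assume that $H$ is increasing in $V$. Put $H^1=H$ and $H^{i+1}(x,V)=H(x,H^i(x,V))$.

The key lemma lets a finite set control a whole neighborhood of a compact set.

**Lemma 8.** *Let $K,L\subseteq X$ be disjoint compact sets. There are a finite set $T\subseteq X\setminus K$ and an open set $U\supseteq L$ with the following property. If $W$ is open, $x\in W$ and $W\cap T=\emptyset$, then $H^3(x,W)$ does not meet both $K$ and $U$.*

*Proof.* By compactness, taking finite unions of the sets $T$ and $U$, it suffices to treat $L=\{y\}$. Choose an open $O\ni y$ with $\overline O\cap K=\emptyset$. For $t\in O\setminus\{y\}$ put $H_i(t)=H^i(t,X\setminus\{y\})$, and let
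$$Z=K\cap\overline{\bigcup\{H_3(t):t\in O\setminus\{y\}\}}.$$
If $z\in Z$, then $H(z,X\setminus\overline O)$ meets some $H_3(t)=H(t,H_2(t))$. Since $t\in O$, (M) gives $z\in H_2(t)$. By compactness there is a finite $P\subseteq O\setminus\{y\}$ with $Z\subseteq\bigcup_{t\in P}H_2(t)$. Put
$$O'=O\cap H(y,X\setminus P),\qquad U=H(y,O'),\qquad T=P\cup\{y\}.$$
By (M), $O'\cap H_1(t)=\emptyset$ for every $t\in P$.

Suppose $W\cap T=\emptyset$, and $H^3(x,W)$ meets $U$ and contains a point $z\in K$. Since $y\notin W$, (M) gives $x\in O'\setminus\{y\}$. By monotonicity $z\in H_3(x)$, so $z\in Z$. Hence $z\in H(t,H_1(t))\cap H(x,W)$ for some $t\in P$. By (M), either $t\in W$ or $x\in H_1(t)$. Both are impossible. ∎

Let $G_{\rm fin}(X)$ be the variant of $G(X)$ in which L must choose finite sets $T_n$, and K wins if $(T_n)$ is locally finite. The next lemma is the diagonal argument of [9, Theorem 2.3], in the style of Gerlits and Nagy [5]; compare also [1, §2].

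**Lemma 9.** *Under condition 3 of Theorem D, L has no winning strategy in $G_{\rm fin}(X)$.*

*Proof.* If $X$ is compact, K wins by playing $X$. Otherwise the singletons form a moving off family, so there is a locally finite sequence of distinct points $x_k$.

Fix a strategy for L. At any position, L's possible responses either include $\emptyset$ or form a moving off family. In both cases K has a sequence of possible moves whose responses form a locally finite sequence. Iterating gives a tree of positions indexed by $\omega^{<\omega}$. Let $T_s$ be L's last response at the nonempty node $s$. Then $(T_{s^\frown j})_{j\in\omega}$ is locally finite for every $s$.

Enumerate $\omega^{<\omega}$ as $\{s_i:i\in\omega\}$. The sets
$$E_{k,j}=\{x_k\}\cup\bigcup_{i\le k}T_{s_i{}^\frown j}$$
form a moving off family. A locally finite subfamily has only finitely many members containing any given $x_k$. So there is a locally finite sequence $(E_{k_m,j_m})_m$ with $k_m$ strictly increasing. Since $k_m\ge m$, we have $T_{s_m{}^\frown j_m}\subseteq E_{k_m,j_m}$. Player K defeats the strategy by always moving from the current node $s_m$ to $s_m{}^\frown j_m$. ∎

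**Lemma 10.** *Let $X$ be monotonically normal, and consider the Banach–Mazur game on $C_k(X)$. If E has a winning strategy, then L has one in $G_{\rm fin}(X)$. If K has a winning strategy in $G_{\rm fin}(X)$, then N has a winning strategy.*

*Proof.* We run the two games together. Given the moves of E and K, we prescribe the moves of N and L so that N wins whenever K wins. This proves both assertions.

Suppose E has played $V_n$ and we have chosen $f_n\in V_n$, the choice of $f_0$ being arbitrary. Let K play $K_n$. Choose a compact $C_n\supseteq C_{n-1}\cup K_n$, where $C_{-1}=\emptyset$, and $0<\varepsilon_n\le2^{-n}$ such that
$$\mathcal B_n=\{g:|g-f_n|\le\varepsilon_n\text{ on }C_n\}\subseteq V_n.$$
Player N plays $\{g:|g-f_n|<\varepsilon_n\text{ on }C_n\}$, and E responds with $V_{n+1}$.

Choose $g\in V_{n+1}$ and a compact set $C$ such that every continuous function agreeing with $g$ on $C$ lies in $V_{n+1}$. Put $h=g-f_n$. The compact set
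$$L_n=\{x\in C:|h(x)|\ge\varepsilon_n\}$$
is disjoint from $C_n$. Apply Lemma 8 to $C_n$ and $L_n$ to obtain $T_n$ and $U_n$. Player L plays $T_n$, which is disjoint from $K_n$.

Let $h'$ be the truncation of $h$ to $[-\varepsilon_n,\varepsilon_n]$. Choose a continuous $\varphi:X\to[0,1]$ equal to $1$ on $L_n$ and to $0$ outside $U_n$. Put
$$f_{n+1}=f_n+h'+\varphi\cdot(h-h').$$
Then $f_{n+1}=g$ on $C$, so $f_{n+1}\in V_{n+1}$. Also
$$|f_{n+1}-f_n|\le2^{-n}\quad\text{outside }U_n.\tag{4}$$

Suppose K wins, so that $(T_n)$ is locally finite. Let $Z=\overline{\bigcup_nC_n}$ and $x\in Z$. Choose an open $W\ni x$ that misses $T_n$ for all large $n$. The neighborhood $H^3(x,W)$ meets $C_n$ for all large $n$. By Lemma 8, it therefore misses $U_n$ for all large $n$. By (4), the sequence $(f_n)$ converges uniformly on it.

Thus $(f_n)$ converges on $Z$ to a continuous function, which extends to some $f\in C(X)$ by Tietze's theorem. For $m>n$ we have $f_m\in\mathcal B_n$. Hence $f\in\mathcal B_n\subseteq V_n$ for every $n$, and N wins. ∎

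*Proof of Theorem D.* The implication $1\Rightarrow2$ is [9, Theorem 2.1], and $2\Rightarrow3$ is immediate. Lemmas 9 and 10 give $3\Rightarrow1$.

A winning strategy for K in $G(X)$ also wins $G_{\rm fin}(X)$. By Lemma 10 it makes $C_k(X)$ Choquet.

The converse holds for every space, by the following standard argument. Suppose N has a winning strategy, and let E begin with $C_k(X)$. Given N's $n$th move $V$, player K chooses a compact set $K_n$ such that $V$ contains all continuous functions agreeing on $K_n$ with some fixed member of $V$. After L plays $L_n$, let E play the nonempty open set
$$\{f\in V:f(L_n)\subseteq(n,n+\tfrac12)\}.$$
Since N wins, some $f$ belongs to all these sets. The sets $f^{-1}((n,n+\frac12))$ form a discrete open expansion of $(L_n)$, so K wins. ∎

## References

1. T. Banakh, L. Wang, *On Baire category properties of function spaces $C'_k(X,Y)$*, arXiv:1903.07127.
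2. E. K. van Douwen, *The integers and topology*, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 111–167.
3. W. G. Fleissner, K. Kunen, *Barely Baire spaces*, Fund. Math. 101 (1978), 229–240.
4. S. Gabriyelyan, A. V. Osipov, E. Reznichenko, *Baire-type properties of topological vector spaces*, arXiv:2601.23008.
5. J. Gerlits, Zs. Nagy, *Some properties of $C(X)$, I*, Topology Appl. 14 (1982), 151–161.
6. M. Granado, G. Gruenhage, *Baireness of $C_k(X)$ for ordered $X$*, Comment. Math. Univ. Carolin. 47 (2006), 103–111.
7. G. Gruenhage, *Generalized metric spaces*, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 423–501.
8. G. Gruenhage, *The story of a topological game*, Rocky Mountain J. Math. 36 (2006), 1885–1914.
9. G. Gruenhage, D. K. Ma, *Baireness of $C_k(X)$ for locally compact $X$*, Topology Appl. 80 (1997), 131–139.
10. G. Hughes, *Completeness properties in function spaces with the compact-open topology*, Ph.D. dissertation, Auburn University, 2014.
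11. D. K. Ma, *The Cantor tree, the $\gamma$-property, and Baire function spaces*, Proc. Amer. Math. Soc. 119 (1993), 903–913.
12. J. van Mill, R. Pol, *The Baire category theorem in products of linear spaces and topological groups*, Topology Appl. 22 (1986), 267–282.
13. A. V. Osipov, *Baire property of space of Baire-one functions*, arXiv preprint, October 2021.
14. J. C. Oxtoby, *The Banach–Mazur game and Banach category theorem*, in: Contributions to the Theory of Games III, Ann. of Math. Studies 39 (1957), 159–163.
15. E. G. Pytkeev, *Baire property of spaces of continuous functions*, Math. Notes 38 (1985), 908–915.
16. M. Sakai, *$\kappa$-Fréchet Urysohn property of $C_k(X)$*, Topology Appl. 154 (2007), 1516–1520.
17. F. D. Tall, *Some observations on the Baireness of $C_k(X)$ for a locally compact space $X$*, arXiv:1507.06717.
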